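# An energy proof that Julia sets of quasiregular semigroups are uniformly perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher proved that the Julia set of a quasiregular semigroup with uniformly Hölder generators is uniformly perfect. We give a short proof based on an integration by parts and an induction on word length. It uses neither Rickman's Picard theorem, nor any version of Montel's theorem, nor any result of iteration theory.

## 1. Introduction

Let $S^n\subset\mathbb R^{n+1}$, $n\ge2$, be the unit sphere. A $K$-quasiregular map $f:S^n\to S^n$ is a continuous map of class $W^{1,n}$ satisfying

$$K^{-1}|Df|^n\le \det Df\le |Df|^n\quad\text{almost everywhere},\tag{1}$$

where $|Df|$ is the operator norm. For a semigroup $G$ of such maps, the *Fatou set* $F(G)$ consists of the points near which $G$ is a normal family. Its complement is the *Julia set* $J(G)$.

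A *ring* is a domain whose complement has exactly two components. It *separates* a set $X$ if it misses $X$ and both components meet $X$. A closed set is *uniformly perfect* if it has at least two points and the rings separating it have bounded conformal modulus.

**Theorem.** *Let $G$ be a semigroup of non-constant $K$-quasiregular self-maps of $S^n$, not all injective. If $G$ has an equicontinuous set of generators $\{g_i\}$, then $J(G)$ is uniformly perfect.*

This contains Fletcher's theorem [F, Theorem 4.7], in which every element is non-injective and the generators satisfy

$$\chi(g_i(x),g_i(y))\le C\chi(x,y)^{1/K}$$

in the chordal metric $\chi$. It also contains the finitely generated case [F, Corollary 4.8], since a finite set of continuous maps is equicontinuous.

### Previous proofs

For one rational map, uniform perfectness was proved by Mañé and da Rocha [MR], Hinkkanen [H] and Eremenko; see also [CG]. Hinkkanen and Martin [HM] treated finitely generated rational semigroups, and Stankewitz [S] those with uniformly Lipschitz generators. Fletcher and Nicks [FN] treated one uniformly quasiregular map. Fletcher's proof combines the methods of [S] and [FN], and I know of no other proof of his theorem. It needs:

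- Miniowitz's Montel theorem [M], which rests on Rickman's Picard theorem;
- the facts that $J(G)$ is infinite, perfect, and minimal among sufficiently large closed backward invariant sets [F, §3];
- an analysis of superattracting fixed points by generalized derivatives [F, Lemma 4.1];
- exceptional sets and the expansion property of Julia sets ([F, Lemma 4.2], based on [HMM]);
- the identity $J(G)=\overline{\bigcup_{g\in G}J(g)}$ [F, Lemma 4.3 and Proposition 4.4].

### What is new

The proof below uses none of these. They are replaced by one inequality (Lemma 2):

$$\int u^n|Df|^n\le A^n\int|\nabla u|^n\qquad(f\in G,\quad u\ge0,\quad\operatorname{supp}u\subset F(G)).$$

It holds because composing $f$ with a fixed element of large degree at least doubles the left side, up to an error term, while on the Fatou set the left side is bounded over $G$. The inequality forces every element of $G$ to have small energy in the middle of a thick annulus in $F(G)$. An induction then shows that one side of the annulus also lies in $F(G)$.

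The proof also shows that, in Fletcher's setting, the bound on the moduli depends only on $n$, $K$ and $C$ (Remark 1).

The individual techniques are classical. Lemma 1 is the usual Caccioppoli inequality. Comparing pull-backs of exact forms with the growth of the degree is familiar from the theory of equilibrium measures [OP, K]. Finding a sphere with small image in a shell of small energy is the idea of Gehring's oscillation lemma; compare [PS, §2]. The induction is a direct form of Stankewitz's choice of a shortest word.

## 2. Notation and standard facts

Let $\omega$ be the volume form of $S^n$ and $V$ its total volume. A *$\delta$-cap* is a set $\{y\in S^n:|y-a|\le\delta\}$ with $a\in S^n$. Hemispheres are closed. A *test function* in an open set is a non-negative Lipschitz function with compact support in that set. We write $\|\cdot\|$ for the $L^n$ norm, so that $\|uDf\|^n=\int u^n|Df|^n$.

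*Möbius coordinates* are a conformal identification of $S^n$ with $\mathbb R^n\cup\{\infty\}$. By conformal invariance, $\|\nabla u\|$ and $\|uDf\|$ may be computed in any Möbius coordinates on the source. Caps, hemispheres and volumes always refer to the round sphere. In Möbius coordinates we write

$$B=\{|x|<1\},\qquad \Sigma=\{1\le|x|\le2\},\qquad R_L=\{1/L\le|x|\le L\}.$$

We use four textbook facts.

**(a) Basic properties** [R, §I.4]. A non-constant quasiregular map $f$ is open, discrete and sense-preserving, and $\operatorname{vol}f(E)\le\int_E|Df|^n$ for compact $E$. In particular, if such a self-map of $S^n$ is not injective, its degree is at least $2$.

**(b) Morrey's inequality on spheres.** If $f$ is continuous and of class $W^{1,n}$ near $\Sigma$, then for some $t\in(1,2)$,

$$\bigl(\operatorname{diam}f(\{|x|=t\})\bigr)^n\le c_n\int_\Sigma|Df|^n .$$

This is Fubini's theorem together with the Sobolev embedding on spheres of dimension $n-1<n$.

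**(c) Teichmüller's estimate** [V, §11]. Suppose a ring has complementary components $C_0\ni0$ and $C_1\ni\infty$, and $\min_{C_1}|x|\le\lambda\max_{C_0}|x|$. Then its modulus is bounded in terms of $n$ and $\lambda$. We use this only to pass from round annuli to general rings.

**(d) Integration by parts.** Let $U\subset S^n$ be open, and let $W$ be open in $S^n$ or in $S^n\times S^n$. Let $h:U\to W$ be continuous and of class $W^{1,n}$, and let $\tau$ be a smooth $(n-1)$-form on $W$ with $|\tau|\le b$ on $h(U)$. Then for every test function $u$ in $U$,

$$\int u^n\,h^*d\tau=-n\int u^{n-1}\,du\wedge h^*\tau\le nb\,\|\nabla u\|\,\|uDh\|^{n-1}.\tag{2}$$

For smooth $h$ the equality is Stokes' theorem. In general, approximate $h$ near $\operatorname{supp}u$ by smooth maps, uniformly and in $W^{1,n}$, by mollifying and projecting radially. The inequality follows from $|h^*\tau|\le b|Dh|^{n-1}$ and Hölder's inequality.

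## 3. Proof of the theorem

Adjoin the identity to $G$ as the word of length zero. This does not change $F(G)$. Let $\Omega$ be the open set of points having a neighbourhood $U$ with

$$\sup_{f\in G}\int_U|Df|^n<\infty .$$

It will turn out that $\Omega=F(G)$.

**Lemma 1.** *If $U$ is open and each $f\in G$ maps $U$ into some hemisphere, then $U\subset\Omega$. In particular, $F(G)\subset\Omega$.*

*Proof.* On the sphere minus a point, $\omega$ has a smooth primitive. By rotating it we obtain, near any hemisphere, a primitive bounded by a constant $b$ that depends only on $n$. For $f\in G$ and a test function $u$ in $U$, (1) and (2) give

$$\|uDf\|^n\le K\int u^nf^*\omega\le Knb\,\|\nabla u\|\,\|uDf\|^{n-1}.$$

So $\|uDf\|\le Knb\|\nabla u\|$. Taking $u=1$ near a given point of $U$ proves the first assertion. The second follows because a normal family is equicontinuous. ∎

**Lemma 2.** *There is a constant $A$ such that $\|uDf\|\le A\|\nabla u\|$ for every $f\in G$ and every test function $u$ in $\Omega$.*

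*Proof.* Fix $g\in G$ of degree $m\ge2K$. By (a), a high iterate of a non-injective element will do. Consider the open set

$$W=\{(x,y)\in S^n\times S^n: y\ne-g(x)\},$$

with its two projections $\pi_1,\pi_2:W\to S^n$. Moving $y$ to $g(x)$ along the shortest arc is a homotopy from $\pi_2$ to $g\circ\pi_1$. Hence $\pi_2^*[\omega]=m\,\pi_1^*[\omega]$ in $H^n(W;\mathbb R)$. By de Rham's theorem there is a smooth form $\tau$ on $W$ with

$$m\,\pi_1^*\omega=\pi_2^*\omega+d\tau .\tag{3}$$

Let $b$ be the maximum of $|\tau|$ on the graph of $g$, which is a compact subset of $W$.

Now fix $u$ and put $M=\sup_{f\in G}\|uDf\|$. This is finite, because $\operatorname{supp}u$ is a compact subset of $\Omega$. Let $f\in G$. The map $h=(f,g\circ f)$ takes its values in the graph of $g$. Since $g\circ f\in G$, it is of class $W^{1,n}$ and $\|uDh\|\le2M$. Pull (3) back by $h$ and use (1) and (2):

$$\begin{aligned}
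2\|uDf\|^n\le m\int u^nf^*\omega&=\int u^n(g\circ f)^*\omega+\int u^nh^*d\tau\\
&\le M^n+nb\,\|\nabla u\|\,(2M)^{n-1}.
\end{aligned}$$

Take the supremum over $f$ and subtract $M^n$. This gives $M\le2^{n-1}nb\,\|\nabla u\|$. ∎

**Lemma 3.** *For every $\delta>0$ there is $L\ge4$ with the following property. Suppose that, in some Möbius coordinates, $R_L\subset\Omega$ and $B$ lies in a hemisphere. Then each $f\in G$ maps $B$ into some $\delta$-cap.*

*Proof.* Decrease $\delta$ so that $\delta$-caps have volume less than $V/4$ and, by equicontinuity, every generator maps every $\delta$-cap into a hemisphere.

Apply Lemma 2 to

$$u(x)=\max\Bigl(0,\;1-\frac{\bigl|\log|x|\bigr|}{\log L}\Bigr),$$

which is supported in $R_L$ and is at least $1/2$ on $\Sigma$. With $\sigma$ the area of the unit sphere of $\mathbb R^n$, we get

$$\int_\Sigma|Df|^n\le(2A)^n\|\nabla u\|^n=2\sigma(2A)^n(\log L)^{1-n}\qquad(f\in G).$$

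By (a) and (b) we can therefore choose $L$, independently of the coordinates, so large that for every $f\in G$:

- $\operatorname{vol}f(\Sigma)\le V/4$;
- there are $t\in(1,2)$ and a $\delta$-cap $D$, depending on $f$, with $f(\{|x|=t\})\subset D$.

We claim that *if $f(B)$ lies in a hemisphere, then $f(B)\subset D$.* Put $B'=\{|x|<t\}$. As $f$ is open, $\partial f(B')\subset f(\partial B')\subset D$. So the connected set $S^n\setminus D$ is either contained in $f(B')$ or disjoint from it. The first case is impossible, since

$$\operatorname{vol}f(B')\le\operatorname{vol}f(B)+\operatorname{vol}f(\Sigma)\le \tfrac34V<\operatorname{vol}(S^n\setminus D).$$

This proves the claim.

The identity maps $B$ into a hemisphere. If $f\in G$ does so, then $f(B)$ lies in a $\delta$-cap by the claim, and so $g_i\circ f$ maps $B$ into a hemisphere for every generator $g_i$. By induction on word length, the claim applies to every $f\in G$. ∎

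**Proof of the theorem.** Let $p\in\Omega$ and $\delta>0$, and take $L$ from Lemma 3. Choose coordinates with $p=0$, scaled so that $\{|x|\le L\}$ lies in $\Omega$ and in a hemisphere. Then every $f\in G$ maps the neighbourhood $B$ of $p$ into a $\delta$-cap. Thus $G$ is equicontinuous at every point of $\Omega$. By the Arzelà–Ascoli theorem and Lemma 1, $\Omega=F(G)$.

Now fix the number $L$ that Lemma 3 gives for $\delta=1$. A $1$-cap lies in a hemisphere, so Lemmas 3 and 1 show that, in any Möbius coordinates,

$$\text{if } R_L\subset F(G)\text{ and }B\text{ lies in a hemisphere, then }0\in F(G).\tag{4}$$

The set $J(G)$ is not empty, for otherwise Lemma 2 with $u\equiv1$ would make every $f\in G$ constant. It is not a single point, by (4) in stereographic coordinates centred at that point.

Finally, let a ring with complementary components $C_0,C_1$ separate $J(G)$. Choose coordinates with $0\in C_0\cap J(G)$ and $\infty\in C_1\cap J(G)$. Suppose that

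$$\min_{C_1}|x|>L^2\max_{C_0}|x|.$$

After a dilation the ring contains $R_L$, so $R_L\subset F(G)$. One of the two balls bounded by $\{|x|=1\}$ lies in a hemisphere. The inversion $x\mapsto x/|x|^2$ preserves $R_L$ and $\{0,\infty\}$, so we may assume that this ball is $B$. Then (4) contradicts $0\in J(G)$.

Hence $\min_{C_1}|x|\le L^2\max_{C_0}|x|$, and (c) bounds the modulus of the ring in terms of $n$ and $L$. ∎

## 4. Two remarks

Neither remark is needed for the proof above.

**Remark 1 (the constant).** Under Fletcher's hypotheses, the bound on the moduli depends only on $n$, $K$ and $C$.

The reduction of $\delta$ in Lemma 3 depends only on these numbers, so it suffices to control $b$ in Lemma 2. Fix $k$ with $2^k\ge2K$, and take $g$ to be the $k$-th iterate of a generator. The $k$-th iterates of all self-maps of $S^n$ obeying the given Hölder bound form an equicontinuous family. By Arzelà–Ascoli there are finitely many continuous self-maps $\gamma_j$ of $S^n$ such that each member of this family is within uniform distance $1$ of one of them.

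If $g$ is within distance $1$ of $\gamma_j$, the two maps are homotopic and have the same degree. Moreover, the graph of $g$ lies in the compact subset $\{|y-\gamma_j(x)|\le1\}$ of $\{y\ne-\gamma_j(x)\}$. So the form $\tau$ constructed for $\gamma_j$ serves for $g$, and finitely many values of $b$ cover all cases.

**Remark 2 (the induction with Montel's theorem).** The same induction also shortens the classical argument. Grant that $J(G)$ is infinite and that $F(G)$ is forward invariant. Grant also Miniowitz's theorem: there is $q=q(n,K)$ such that the $K$-quasiregular maps of a domain omitting $q$ given points form a normal family.

Fix a set $P$ of $2q$ points of $J(G)$. Let $\mathcal N$ be the family of $K$-quasiregular maps $B\to S^n$ omitting at least $q$ points of $P$. It is a finite union of normal families, hence normal. By equicontinuity of $\mathcal N$ and of the generators, there is $\theta\in(0,1)$ such that $g_i(f(\{|x|\le\theta\}))$ contains at most one point of $P$, for all $f\in\mathcal N$ and all $i$.

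Suppose that $\{\theta<|x|<1\}\subset F(G)$ in some orientation-preserving Möbius coordinates. After exchanging the two sides of this annulus if necessary, the identity belongs to $\mathcal N$. If $f\in G$ belongs to $\mathcal N$, then so does $g_i\circ f$: it takes no value of $P$ on the annulus and at most one on the inner ball. So $G$ is normal on $B$, and the annulus does not separate $J(G)$. Now (c) finishes the argument.

This variant dispenses with [F, Lemmas 4.1–4.3 and Proposition 4.4]. Unlike the proof in §3, it still rests on Rickman's theorem.

## References

[CG] L. Carleson and T. W. Gamelin, *Complex Dynamics*, Springer, 1993.

[F] A. Fletcher, Quasiregular semigroups with examples, *Discrete Contin. Dyn. Syst.* 39 (2019); arXiv:1801.02545. Numbering follows the arXiv version.

[FN] A. Fletcher and D. A. Nicks, Julia sets of uniformly quasiregular mappings are uniformly perfect, *Math. Proc. Cambridge Philos. Soc.* 151 (2011), 541–550.

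[H] A. Hinkkanen, Julia sets of rational functions are uniformly perfect, *Math. Proc. Cambridge Philos. Soc.* 113 (1993), 543–559.

[HM] A. Hinkkanen and G. J. Martin, Julia sets of rational semigroups, *Math. Z.* 222 (1996), 161–169.

[HMM] A. Hinkkanen, G. J. Martin and V. Mayer, Local dynamics of uniformly quasiregular mappings, *Math. Scand.* 95 (2004), 80–100.

[K] I. Kangasniemi, Sharp cohomological bound for uniformly quasiregularly elliptic manifolds, arXiv:1711.11410.

[M] R. Miniowitz, Normal families of quasimeromorphic mappings, *Proc. Amer. Math. Soc.* 84 (1982), 35–43.

[MR] R. Mañé and L. F. da Rocha, Julia sets are uniformly perfect, *Proc. Amer. Math. Soc.* 116 (1992), 251–257.

[OP] Y. Okuyama and P. Pankka, Equilibrium measures for uniformly quasiregular dynamics, arXiv:1204.6503.

[PS] P. Pankka and J. Souto, Bubbling of quasiregular maps, arXiv:1904.00885.

[R] S. Rickman, *Quasiregular Mappings*, Springer, 1993.

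[S] R. Stankewitz, Uniformly perfect sets, rational semigroups, Kleinian groups and IFS's, *Proc. Amer. Math. Soc.* 128 (2000), 2569–2575; arXiv:math/9810089.

[V] J. Väisälä, *Lectures on $n$-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.
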